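\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\mconv}{mconv}
\newcommand{\Bph}{B^{\rm ph}}

\title{Tridiagonal Matrices and the Arveson Boundary\\ of Free Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Netzer's theorem that the free polyhedron over a
polygon with five or more vertices has irreducible Arveson boundary points of
every even size, so that the associated minimal operator system is not
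subhomogeneous. Our points consist of two tridiagonal matrices, with one entry
chosen by the intermediate value theorem. Irreducibility and the boundary
property both follow from the existence of one cyclic vector. The argument
covers odd sizes as well, and the same matrices apply to products of two
simplices.
\end{abstract}

\section{Introduction}

The linear inequalities that describe a polygon can also be read as
inequalities between Hermitian matrices. Their solutions of all sizes form a
free polyhedron, whose extreme points in the noncommutative sense are the
irreducible Arveson boundary points \cite{EH,EHKM}. The sizes of these points
govern whether the corresponding minimal operator system is subhomogeneous,
that is, whether it embeds into matrices of a fixed size over a commutative
\(C^*\)-algebra; see \cite{DN,Kiri,Netzer}.

For a triangle only size one occurs, and for a quadrilateral only sizes one
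and two \cite{DN,Evert,FMMS}. Netzer \cite[Theorem~3.1]{Netzer} settled all
other polygons by showing that every even size occurs. He encloses the polygon
in a pentagon, takes a direct sum of pairwise inequivalent pairs of
\(2\times2\) projections, and couples the summands by a rank-one perturbation
whose size is computed from an inverse matrix. A limit computation and a
numerical range argument then place the point in the given polygon. A related
construction of Evert and Graham \cite{EG} uses thin ellipses along a diagonal
of a square and gives infinitely many points of size two.

Here we prove Netzer's theorem with a simpler construction, which works at
every size. We repeat a single \(2\times2\) projection along the diagonals of
two matrices, shifting the blocks of one matrix by one position. The shift
leaves a free entry in the top left corner, and we lower this entry until a
further inequality of the polygon becomes tight. It does not matter which one.
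The tight inequality is a singular tridiagonal matrix with the first basis
vector as a cyclic vector, and this one fact yields both irreducibility and
the boundary property. No determinant, inverse or kernel has to be computed.
The auxiliary pentagon, the numerical range argument and the comparison of
inequivalent blocks are not needed either.

Several ingredients are borrowed. From \cite{Netzer} we keep the normalization
to a truncated square, the idea of pairing a projection with a rank-one
perturbation of a projection, and the range argument that excludes dilations.
Nearly commuting projections are the starting point in both \cite{Netzer} and
\cite{EG}. Moving a diagonal entry until a kernel appears is in the spirit of
the maximal dilations of \cite{EH}. Shifted \(2\times2\) blocks are familiar
from the factorization of CMV matrices \cite{CMV} and from the measurements
used by P\'al and V\'ertesi for a Bell inequality \cite{PV}. Our contribution
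is to bring this pattern, with its cyclic vector, to the polygon problem.

\section{Preliminaries}

We use the notation of \cite{Netzer}. Throughout, \(V\) is a
finite-dimensional real vector space, \(C\subseteq V\) is a proper polyhedral
cone with a fixed interior point \(u\), and
\(B=\{\varphi\in C^\vee\mid\varphi(u)=1\}\). The \emph{minimal operator system}
\(C^{\min}\) has unit \(u\), and its positive elements at level \(s\) are the
sums of tensors \(A\otimes c\) with \(0\leqslant A\in\Her_s\) and \(c\in C\).
It is \emph{\(d\)-subhomogeneous} if it has a unital complete order embedding
into \(\Mat_d(\mathcal A)\) with \(\mathcal A\) a commutative
\(C^*\)-algebra, and \emph{subhomogeneous} if this holds for some \(d\).

The \emph{free polyhedron} \(\Bph\) has the levels
\[
    \Bph(s)=\{Z\colon V\to\Her_s\text{ linear}\mid
    Z(u)=I,\ Z(c)\geqslant0\text{ for all }c\in C\}.
\]
It is \emph{generated by level \(d\)} if it equals \(\mconv(\Bph(d))\), the set
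of isometric compressions of finite direct sums of points of \(\Bph(d)\). We
call \(Z\in\Bph(s)\) an \emph{Arveson boundary point} if every \emph{dilation}
\[
    \begin{pmatrix}Z&\beta\\ \beta^*&\gamma\end{pmatrix}\in\Bph(s+k)
\]
has \(\beta=0\). A linear map \(Z\colon V\to\Her_s\) is \emph{irreducible} if
only scalar matrices commute with all its values.

The two propositions in this section are standard, and we prove them to keep
the paper self-contained. The first combines the usual test for the Arveson
boundary (compare \cite{EH,EHKM}) with a change of unit. It takes the place of
the results on projective maps from \cite{Evert} used in \cite{Netzer}.

\begin{proposition}\label{prop:test}
Let \(Z\colon V\to\Her_s\) be linear, irreducible and positive semidefinite on
\(C\), with \(Z(w)=I\) for some \(w\in V\). Suppose that \(\beta=0\) is the
only real-linear map \(\beta\colon V\to\mathbb C^s\) with
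\begin{equation}\label{eq:test}
    \beta(w)=0
    \qquad\text{and}\qquad
    \beta(c)\in\ran Z(c)\quad\text{for all }c\in C.
\end{equation}
Then \(S=Z(u)^{-1/2}\) exists, and \(SZS\) is an irreducible Arveson boundary
point in \(\Bph(s)\).
\end{proposition}

\begin{proof}
For large \(\lambda\) we have \(\lambda u-w\in C\), so
\(\lambda Z(u)\geqslant I\). Thus \(S\) exists and \(SZS\in\Bph(s)\). A matrix
commuting with all \(SZ(c)S\) commutes with \(SZ(w)S=S^2\), hence with \(S\),
hence with all \(Z(c)\). So \(SZS\) is irreducible.

Given a dilation of \(SZS\), write any column of its upper right block as
\(S\beta\), with \(\beta\colon V\to\mathbb C^s\). Unitality gives
\(\beta(u)=0\). In a positive semidefinite block matrix, the columns of the
upper right block lie in the range of the upper left block, so
\(\beta(c)\in\ran Z(c)\) for \(c\in C\). The map
\(c\mapsto\beta(c)-Z(c)\beta(w)\) therefore satisfies \eqref{eq:test} and must
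vanish. Taking \(c=u\) gives \(\beta(w)=0\), and so \(\beta=0\).
\end{proof}

The second is the easy direction of \cite[Proposition~2.1]{Netzer}.

\begin{proposition}\label{prop:size}
If \(\Bph(s)\) contains an irreducible Arveson boundary point \(Z\) and
\(d<s\), then \(C^{\min}\) is not \(d\)-subhomogeneous and \(\Bph\) is not
generated by level \(d\).
\end{proposition}

\begin{proof}
Suppose that \(\iota\colon C^{\min}\to\Mat_d(\mathcal A)\) is a unital
complete order embedding, with \(\mathcal A\) commutative. By the definition
of \(C^{\min}\), the map \(Z\) is completely positive. Arveson's extension
theorem and Stinespring's theorem \cite[Theorems~7.5 and~4.1]{Paulsen} give a
unital representation \(\pi\) of \(\Mat_d(\mathcal A)\) on a Hilbert space
containing \(\mathbb C^s\) such that \(Z\) is the compression of \(\pi\iota\).
If instead \(Z\) is a compression of \(Z_1\oplus\dots\oplus Z_N\) with
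\(Z_i\in\Bph(d)\), we obtain such a description directly, with
\(\mathcal A=\mathbb C^N\) and \(\iota=\bigoplus_iZ_i\).

In either case, compressing \(\pi\iota\) to the finite-dimensional span of
\(\pi\iota(V)\mathbb C^s\) gives a dilation of \(Z\). Its off-diagonal block
vanishes, so \(\mathbb C^s\) is invariant under \(\pi\iota(V)\). Hence the
\(C^*\)-algebra generated by \(\iota(V)\) has an irreducible representation of
dimension \(s>d\). This is impossible, as irreducible representations of
\(C^*\)-subalgebras of \(\Mat_d(\mathcal A)\) have dimension at most \(d\)
\cite[Section~IV.1.4]{Blackadar}.
\end{proof}

\section{Cones over polygons}

Now let \(\dim V=3\). With three or four extreme rays, \(C^{\min}\) is known to
be \(1\)- or \(2\)-subhomogeneous, respectively; see \cite{DN,FMMS}. The
following theorem treats all other cases. For even \(s\) it is
\cite[Theorem~3.1]{Netzer}.

\begin{theorem}\label{thm:main}
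Suppose that the proper polyhedral cone \(C\) has dimension three and
\(r\geqslant5\) extreme rays, so that \(B\) is an \(r\)-gon. Then \(\Bph(s)\)
contains an irreducible Arveson boundary point for every \(s\geqslant1\). In
particular, no finite level generates \(\Bph\), and \(C^{\min}\) is not
subhomogeneous.
\end{theorem}

\begin{proof}
\emph{Coordinates.}
Let \(v_1,\dots,v_r\) be the vertices of a polygonal cross-section of \(C\),
in cyclic order. The diagonals \(v_1v_3\) and \(v_2v_4\) cross at a point
\(w\), so after positive rescaling of the \(v_i\),
\[
    v_1+v_3=v_2+v_4=w.
\]
Let \(\varphi_{x,y}\) be the functional with values \(1,x,y\) on the basis
\(w,v_1,v_4\). Its values on \(v_1,v_2,v_3,v_4\) are \(x,1-y,1-x,y\). Let
\(j\geqslant5\). Since \(\varphi_{0,0}\) vanishes on the diagonal \(v_1v_4\),
which separates \(v_2\) from \(v_j\), it is negative at \(v_j\). Since
\(\varphi_{1,0}\) and \(\varphi_{0,1}\) vanish on the edges \(v_3v_4\) and
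\(v_1v_2\), they are positive at \(v_j\). Rescaling \(v_j\), we get
\[
    v_j=a_jv_1+b_jv_4-w,\qquad a_j,b_j>1.
\]
Thus the linear map \(Z\colon V\to\Her_s\) with \(Z(w)=I\), \(Z(v_1)=X\),
\(Z(v_4)=Y\) is positive semidefinite on \(C\) exactly when
\begin{equation}\label{eq:polygon}
    0\leqslant X\leqslant I,\qquad 0\leqslant Y\leqslant I,\qquad
    a_jX+b_jY-I\geqslant0\quad(5\leqslant j\leqslant r).
\end{equation}

\emph{Construction.}
For \(\varepsilon\geqslant0\), let \(Q\) be the orthogonal projection of
\(\mathbb C^2\) onto the line through \((\varepsilon,1)\). For \(t\in[0,1]\),
form the \(s\times s\) matrices
\begin{equation}\label{eq:pair}
    X_t=(t)\oplus Q\oplus Q\oplus\cdots,
    \qquad
    Y=Q\oplus Q\oplus\cdots,
\end{equation}
where a sum ends with the \(1\times1\) block \((0)\) if one position is left
over. Put \(L_j(t)=a_jX_t+b_jY-I\).

For \(\varepsilon=0\) we have \(X_t=\operatorname{diag}(t,0,1,0,\dots)\) and
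\(Y=\operatorname{diag}(0,1,0,1,\dots)\). So every \(L_j(1)\) is positive
definite, and every \(L_j(0)\) has a negative eigenvalue. Fix
\(\varepsilon>0\) so small that both statements remain true. By the
intermediate value theorem, there is \(t\in(0,1)\) with
\[
    \min_{5\leqslant j\leqslant r}\lambda_{\min}\bigl(L_j(t)\bigr)=0.
\]
Then \(X=X_t\) and \(Y\) satisfy \eqref{eq:polygon}, and \(L=L_j(t)\) is
singular for some \(j\), which we fix. We check the hypotheses of
Proposition~\ref{prop:test} for the corresponding map \(Z\).

Let \(e\) be the first standard basis vector. The matrix \(L\) is tridiagonal,
and its entries next to the diagonal are alternately \(b_jQ_{12}\) and
\(a_jQ_{12}\), all nonzero. So for \(k<s\) the last nonzero coordinate of
\(L^ke\) is in position \(k+1\), and therefore
\begin{equation}\label{eq:cyclic}
    e,\ Le,\ \dots,\ L^{s-1}e\quad\text{span }\mathbb C^s.
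\end{equation}

\emph{Irreducibility.}
Let \(T\) commute with \(X\) and \(Y\). The eigenspace of \(X\) for the
eigenvalue \(t\) is \(\mathbb Ce\), so \(Te=\lambda e\) for some \(\lambda\).
As \(T\) commutes with \(L\), \eqref{eq:cyclic} gives \(T=\lambda I\).

\emph{Boundary property.}
Let \(\beta\) satisfy \eqref{eq:test}. All blocks in \eqref{eq:pair} other
than \((t)\) are projections, so
\begin{align*}
    \beta(v_4)=-\beta(v_2)&\in\ran Y\cap\ran(I-Y)=\{0\},\\
    \beta(v_1)=-\beta(v_3)&\in\ran X\cap\ran(I-X)=\mathbb Ce.
\end{align*}
Moreover, \(a_j\beta(v_1)=\beta(v_j)\in\ran L\). But \(e\notin\ran L\), since
otherwise \eqref{eq:cyclic} would make the singular matrix \(L\) surjective.
Hence \(\beta(v_1)=0\), and \(\beta\) vanishes on the basis \(w,v_1,v_4\).

Proposition~\ref{prop:test} now gives the required point of \(\Bph(s)\), and
Proposition~\ref{prop:size} gives the last two assertions.
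\end{proof}

\begin{remark}
For the pentagon \(0\leqslant x,y\leqslant1\), \(2x+2y\geqslant1\) and \(s=3\),
the choice \(\varepsilon=1/3\) leads to
\[
    X=\begin{pmatrix}8/11&0&0\\0&1/10&3/10\\0&3/10&9/10\end{pmatrix},
    \qquad
    Y=\begin{pmatrix}1/10&3/10&0\\3/10&9/10&0\\0&0&0\end{pmatrix}.
\]
Here \(2X+2Y-I\) is positive semidefinite, with kernel spanned by
\((11,-12,9)\).
\end{remark}

\begin{remark}
For each \(s\geqslant2\), the proof yields uncountably many unitarily
inequivalent points. Indeed, the point \(SZS\) determines \(S^2=SZ(w)S\), and
hence the pair \((X,Y)\). The pair determines the line
\(\mathbb Ce=\ran X\cap\ran(I-X)\), and hence the number
\(e^*Ye=\varepsilon^2/(1+\varepsilon^2)\). All these steps respect unitary
equivalence, and every sufficiently small \(\varepsilon>0\) is allowed.
\end{remark}

\section{Products of simplices}

The free polyhedron over \(\Delta_{p-1}\times\Delta_{q-1}\) consists of the
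tuples \((E_1,\dots,E_p,F_1,\dots,F_q)\) of positive semidefinite matrices
with \(\sum_iE_i=\sum_jF_j=I\). For \(p\geqslant3\) and \(q\geqslant2\), it is
shown in \cite[Theorem~4.5]{Netzer} to have irreducible Arveson boundary points
of unbounded size, by means of primitivity and residual finite-dimensionality
of a free product of \(C^*\)-algebras. The matrices \eqref{eq:pair} give such
points directly. The argument is close to the one for cubes in
\cite[Theorem~6.1]{DN}, which rests on Davis's theorem \cite{Davis} that a
full matrix algebra is generated by three projections. For prisms, see also
\cite{FMMS}.

\begin{proposition}\label{prop:products}
For \(p\geqslant3\) and \(q\geqslant2\), the free polyhedron over
\(\Delta_{p-1}\times\Delta_{q-1}\) has an irreducible Arveson boundary point of
every size \(s\geqslant1\).
\end{proposition}

\begin{proof}
Take any \(\varepsilon>0\) in \eqref{eq:pair}, put
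\[
    E_1=ee^*,\quad E_2=X_0,\quad E_3=I-X_1,\qquad F_1=Y,\quad F_2=I-Y,
\]
and let the other coordinates be zero. Each coordinate \(P\) is a projection.
In a dilation it becomes a matrix between \(0\) and \(I\), whose upper right
block has range in \(\ran P\cap\ran(I-P)=\{0\}\). So the point is in the
Arveson boundary. A matrix commuting with \(E_1\) has \(e\) as an eigenvector,
and \(e\) is cyclic for the tridiagonal matrix \(E_2+F_1\), as in
\eqref{eq:cyclic}. So the point is irreducible.
\end{proof}

\section{Open problems}

Netzer conjectures that \(C^{\min}\) is subhomogeneous only when \(C\) is a
direct sum of half-lines and cones over squares \cite[Section~5]{Netzer}. Our
argument does not decide this. Theorem~\ref{thm:main} and
Proposition~\ref{prop:products} suggest a companion question: if the
irreducible Arveson boundary points of a free polyhedron have unbounded size,
must every size occur?

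\end{document}
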